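# Optimal constants for mean estimation with heavy tails, adversarial contamination and unknown scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kock and Preinerstorfer showed that a winsorized mean has error at most $\sigma_m(\mathfrak A\eta^{1-1/m}+\mathfrak B L^{1-1/(m\wedge2)})$ with probability $1-\delta$. Here $\eta$ is the contamination fraction, $\sigma_m^m$ is the unknown $m$-th central moment, and $L=\log(2/\delta)/n$. For every $m>1$ we determine the smallest leading constants $\mathfrak A,\mathfrak B$ that any estimator can have in such a bound. We attain both at once, with explicit finite-sample guarantees. For $m=2$ both equal $\sqrt2$. For $m>2$ we obtain the exact asymptotic minimax risk. Without contamination, our estimator has error at most $\sigma_2\sqrt{(2/\delta)^{2/n}-1}$ for every $n$ and $\delta$. This is the best bound known for *known* variance, and we do not use the variance.

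## 1. Setting and previous results

Let $X_1,\dots,X_n$ be i.i.d. copies of a real random variable $X$ with mean $\mu$, and let $\sigma_m=(\mathbb E|X-\mu|^m)^{1/m}\in[0,\infty]$. An adversary, who may randomize, inspects the sample and changes at most $k=\eta n$ values. We observe the result $\tilde X_1,\dots,\tilde X_n$. We assume $\eta<1/2$ and, rounding down if necessary, that $k$ is an integer. For $\delta\in(0,1)$ put

$$
q=\frac m{m-1},\qquad L=\frac{\log(2/\delta)}n,\qquad \ell=\frac L{1-2\eta},\qquad a=1-(1-2\eta)e^{-2\sqrt{\eta\ell}}\le 2\eta+2\sqrt{\eta\ell}.
$$

The main theorem of Kock and Preinerstorfer [1, Theorem 2.1] concerns the mean winsorized at level $\lambda_1\eta+\lambda_2\log(6/\delta)/n$, where $\lambda_1>1$ and $\lambda_2>0$. This estimator uses neither $m$ nor $\sigma_m$. With probability at least $1-\delta$ it satisfies

$$
|\hat\mu-\mu|\le\sigma_m\Big(\mathfrak A\,\eta^{1-1/m}+\mathfrak B\,L^{1-1/(m\wedge2)}\Big), \tag{1}
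$$

with $\log(6/\delta)$ in place of $\log(2/\delta)$. The theorem requires a condition that implies

$$
2\lambda_1\eta+2(1+\lambda_2)L<1. \tag{2}
$$

For $m=2$, the constants of [1] satisfy $\mathfrak A>9$ and $\mathfrak B>6$ for every tuning. They exceed $10^{100}$ at the recommended tuning $(\lambda_1,\lambda_2)=(1.01,0.2)$.

The strongest related results we know are the following.

* **Contamination, optimal order.** Bounds of the form (1) hold for trimmed means (Lugosi and Mendelson [2] for $m=2$; Oliveira, Orenstein and Rico [3] for all $m$). They also hold for Catoni-type estimators given a moment bound [4]. These results are optimal up to constant factors.
* **Infinite samples.** For $m=2$ the optimal error in the population limit is $(1+O(\eta))\sigma_2\sqrt{2\eta}$; see Gupta, Hopkins and Price [5].
* **Known scale, no contamination.** Catoni [6] obtains $\sigma_2\sqrt{2L/(1-2L)}$. Van Parys and Zwart [7] improve this to $\sigma_2\sqrt{e^{2L}-1}$ and prove that the corresponding large-deviation exponent is optimal. For $1<m<2$ they prove that the optimal constant is $\mathfrak B=\sqrt m\,(2-m)^{1/m-1/2}$.
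* **Unknown scale.** For $\eta=0$, Lee and Valiant [8] obtain $(1+o(1))\sigma_2\sqrt{2L}$ as $\delta,L\to0$. Lee, McKelvie, Song and Valiant [9] show that this estimator also has the optimal order of error under contamination and under lower moments.

For sharp constants in the multivariate problem, which we do not treat, see [5] and the recent preprint [10].

## 2. Results

Section 3 defines three estimators $\hat\mu^{\rm I},\hat\mu^{\rm II},\hat\mu^{\rm III}$ by one construction. The first two use only the data, $\eta$ and $\delta$, as in [1]. The third also uses $m$. None uses any information on scale. The guarantees hold for every distribution and every adversary.

**Theorem 1 (finite variance).** For all $n$, all $\eta<1/2$ and all $\delta\in(0,1)$, with probability at least $1-\delta$,

$$
|\hat\mu^{\rm I}-\mu|\le\sigma_2\left(\frac{e^{2\ell+2\sqrt{\eta\ell}}}{1-2\eta}-1\right)^{1/2}.
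$$

For $\eta=0$ this is $\sigma_2\sqrt{e^{2L}-1}$, exactly the known-variance bound of [7]. As $L\to0$ with $\eta$ fixed, it tends to $\sigma_2\sqrt{2\eta/(1-2\eta)}$, which is optimal for every $\eta<1/2$ when $\delta<1/4$ (Section 7).

**Theorem 2 (all moments at once).** Suppose $2\eta+2L<1$. Put

$$
t_m=\begin{cases}\sqrt{2\ell},&m\ge2,\\ 5^{2/m-1}(2\ell)^{1-1/m},&1\le m<2,\end{cases}
\qquad K=\frac{1+\ell^{1/4}}{(1-a)(1-\sqrt{2\ell})}.
$$

With probability at least $1-\delta$, simultaneously for all $m\in[1,\infty)$,

$$
|\hat\mu^{\rm II}-\mu|\le\sigma_m\frac{(a+t_m^q)^{1/q}}{(1-a)(1-\sqrt{2\ell})}\le K\sigma_m\big((2\eta)^{1-1/m}+t_m\big).
$$

For $m=1$, read $(a+t_m^q)^{1/q}$ as $5$.

Condition (2) implies the hypothesis of Theorem 2, and it bounds $K$ and $\ell/L$ in terms of $\lambda_1,\lambda_2$. So Theorem 2 gives a bound of the form (1) on the whole range of [1]. Moreover, $K\to1$ and $\ell/L\to1$ as $\eta,L\to0$.

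For $1<m<2$ the optimal constant is variational. For nonnegative vectors $u,w$ and a real vector $x$ of the same finite length, let

$$
D(u\|w)=\sum_i\Big(u_i\log\frac{u_i}{w_i}-u_i+w_i\Big),\qquad \|x\|_w=\Big(\sum_iw_i|x_i|^m\Big)^{1/m},
$$

with the usual conventions at zero. Let $\beta_m$ be the smallest constant such that, for all such vectors and all $\Delta\in(0,\infty)$,

$$
D(u\|w),\,D(u\|w')\le\Delta\quad\Longrightarrow\quad\sum_i(w_i'-w_i)x_i\le\beta_m\Delta^{1/q}\big(\|x\|_w+\|x\|_{w'}\big). \tag{3}
$$

**Theorem 3 (a given $m\in(1,2)$).** We have $0.955\le\beta_m/2^{1-1/m}\le1.024$. If $t=\beta_m\ell^{1-1/m}<1$, then with probability at least $1-\delta$,

$$
|\hat\mu^{\rm III}-\mu|\le\sigma_m\frac{(2\eta)^{1-1/m}+t}{(1-a)(1-t)}.
$$

Let $C_m^*=C_m^*(n,\eta,\delta)$ be the infimum of those $C$ for which some estimator satisfies $\mathbb P(|\hat\mu-\mu|>C\sigma_m)\le\delta$ for every distribution and every adversary. The estimator may depend on $m,n,\eta,\delta$. Below, $m$ is fixed and $o(1)$ refers to an arbitrary sequence along which $\delta,\eta,L\to0$.

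**Theorem 4 (lower bounds).**

1. For $m>1$, $\;C_m^*\ge(1-o(1))\big(2\eta+(2L)^{q/2}\big)^{1/q}$.
2. For $1<m<2$, $\;C_m^*\ge(1-o(1))\beta_mL^{1-1/m}$.
3. Let $\eta=0$ and $1<m<2$. Suppose an estimator guarantees, at confidence $1-\delta$, both the error $(1+o(1))\sigma_2\sqrt{2L}$ and the error $(1+o(1))\mathfrak B\sigma_mL^{1-1/m}$. Then $\mathfrak B\ge0.63\cdot5^{2/m-1}2^{1-1/m}$.

**Corollary 5 (the optimal form of (1)).** Let $m>1$. Some estimator satisfies (1) up to a factor $1+o(1)$ if and only if

$$
\mathfrak A\ge2^{1-1/m}\qquad\text{and}\qquad\mathfrak B\ge\begin{cases}\sqrt2,&m\ge2,\\ \beta_m,&1<m<2.\end{cases}
$$

For $m>2$, whatever the relative size of $\eta$ and $L$,

$$
C_m^*=(1+o(1))\big(2\eta+(2L)^{q/2}\big)^{1/q},
$$

and $\hat\mu^{\rm II}$ attains this without knowing $m$.

*Proof.* Sufficiency follows from Theorems 2 and 3. For necessity, apply Theorem 4 along sequences with $L=o(\eta^2)$ and along sequences with $\eta=0$. The last claim follows from Theorem 4(1) and the first bound of Theorem 2, because $\sqrt{\eta\ell}=o(\eta+\ell^{q/2})$ when $q<2$. ∎

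**What is new.** To our knowledge, these are the first bounds in which the contamination constant and the confidence constant are both sharp. Theorem 1 is new even for $\eta=0$, where it replaces the asymptotic guarantee of [8] by the exact bound of [7].

For $m<2$, the results also show that adaptation has a cost. Not knowing the scale raises the optimal constant at $m=3/2$ from $1.091\ldots$ to $\beta_{3/2}>1.2$. By Theorem 4(3), no estimator is optimal both at $m=2$ and at some $m\in(1,3/2]$. The same statement shows that the factor $5^{2/m-1}$ in Theorem 2 is necessary up to a factor $1.6$.

**What is not claimed.** We have no closed form for $\beta_m$. For $m\le2$ and $\eta\asymp L$, we do not determine the asymptotics of $C_m^*$ itself; for $m=2$ our two bounds differ there by a factor of at most $\sqrt{3/2}$. We make no claim about running time.

**Why the estimator must change.** No tuning in [1] attains $\mathfrak A=\sqrt2$ for $m=2$. Fix a small $\eta$, let $n\to\infty$, and let $X$ be Bernoulli$(b)$, so that $\sigma_2\le\sqrt b$.

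* If $b$ is just above $(\lambda_1-1)\eta$, changing $\eta n$ zeros to ones gives the winsorized mean a limiting error $\eta$.
* If $b$ is just below $(\lambda_1+1)\eta$, changing $\eta n$ ones to zeros gives it a limiting error $b$.

Hence $\mathfrak A^2\ge\max\{(\lambda_1-1)^{-1},\lambda_1+1\}\ge1+\sqrt2>2$ for that estimator.

## 3. The estimators

Discard the $k$ smallest and the $k$ largest observations. Call the remaining ones $Y_1\le\dots\le Y_N$, where $N=n-2k$. Note that $e^{-N\ell}=\delta/2$. Define a set of empirical-likelihood weights [11],

$$
\mathcal W=\Big\{w\in(0,1]^N:\ \sum_iw_i\le1,\ \prod_i(Nw_i)\ge\delta/2\Big\}.
$$

For parameters $d\ge2$ and $G\in\{6,\infty\}$, let

$$
\Phi(y)=\max_{0\le g\le G}\{1+dgy-|g-1|^d\}.
$$

This function is continuous, nonnegative and nondecreasing, and it vanishes on $(-\infty,-1]$. We use the following choices, each with a threshold $\tau\in(0,1)$.

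| | $d$ | $G$ | $\tau$ | $\Phi(y)$ for $y\ge-1$ |
|---|---|---|---|---|
| I | $2$ | $\infty$ | $1-e^{-2\ell}$ | $(1+y)^2$ |
| II | $2$ | $6$ | $2\ell$ | $(1+y)^2-(y-5)_+^2$ |
| III | $q$ | $\infty$ | $\beta_m^q\ell$ | $1+qy+(q-1)\lvert y\rvert^m$ |

Define

$$
\Theta_\pm=\Big\{\theta\in\mathbb R:\ \sum_iw_i\Phi\Big(\pm\frac{Y_i-\theta}s\Big)<1-\tau\ \text{ for some }w\in\mathcal W,\ s>0\Big\},
$$

and set

$$
\hat\mu=\tfrac12(\sup\Theta_-+\inf\Theta_+).
$$

The set $\Theta_+$ is closed upwards and contains every $\theta>Y_N$. The set $\Theta_-$ is closed downwards and contains every $\theta<Y_1$. Section 4 shows that they are disjoint for every data set. Therefore $\hat\mu$ is finite and

$$
\sup\Theta_-\le\hat\mu\le\inf\Theta_+. \tag{4}
$$

The estimator is measurable, since $\{\inf\Theta_+<c\}$ and $\{\sup\Theta_->c\}$ are open sets of data. Negating the data negates $\hat\mu$. So it suffices to prove each upper bound on $\hat\mu-\mu$ with probability at least $1-\delta/2$.

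Building an estimator from mutually compatible tests is classical (Le Cam, Birgé; see also [12]). Here disjointness holds for *all pairs of scales at once*. The probabilistic analysis may therefore use a single scale chosen from the true distribution, and no union bound over scales is needed.

## 4. The deterministic step

Write $\bar p=1-p$ and $\bar\gamma=1-\gamma$.

**Lemma 6.** Let $p\in[0,1]$ and $\gamma=(1+p)/3$. For all $x,y>0$ there is $v\in(0,6\min(x,y)]$ with

$$
p\frac{(v-x)^2}x+\bar p\frac{(v-y)^2}y\le2\big(\gamma x+\bar\gamma y-x^\gamma y^{\bar\gamma}\big). \tag{5}
$$

*Proof.* We have $\bar\gamma=(1+\bar p)/3$, $2\gamma-p=\bar\gamma$ and $2\bar\gamma-\bar p=\gamma$. By symmetry and homogeneity, assume $x\ge y=1$.

The left side of (5) is minimized at $v_p=x/(p+\bar px)$, where it equals $px+\bar p-v_p$. So (5) holds for $v=v_p$ if and only if

$$
F(x):=x^{-\gamma}\Big(\frac x{p+\bar px}+\bar\gamma x+\gamma\Big)\ge2.
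$$

This is true because $F(1)=2$ and, using $3\gamma=1+p$,

$$
F'(x)=\frac{(x-1)(\bar\gamma\bar px-\gamma p)^2}{x^{1+\gamma}(p+\bar px)^2}.
$$

If $v_p\le6$ we are done.

Otherwise $x>6$. Since $v_0=1$, there is $p_0\in(0,p)$ with $v_{p_0}=6$. Take $v=6$. The right side of (5) minus the left side is then a concave function of $p$, and it is nonnegative at $p_0$. It remains to check it at $p=1$. With $u=1/x<1/6$, that inequality reads

$$
1-6u^{1/3}+38u-108u^2\ge0.
$$

For $u\le1/18$, the left side is at least $1-6u^{1/3}+32u=(1-4u^{1/3})^2(1+2u^{1/3})\ge0$. For $u\ge1/18$, the AM–GM inequality gives $u^{1/3}\le2/9+3u$, so the left side is at least $(1-6u)(18u-1/3)\ge0$. ∎

**Proposition 7.** In each of the cases I, II and III, $\Theta_+\cap\Theta_-=\emptyset$.

*Proof.* Suppose $\theta$ lies in both sets, and put $y_i=Y_i-\theta$. Then there are $w,w'\in\mathcal W$ and $s,s'>0$ with

$$
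\sum_iw_i\Phi(y_i/s)<1-\tau,\qquad\sum_iw_i'\Phi(-y_i/s')<1-\tau. \tag{6}
$$

Let $p=s/(s+s')$, so that $p/s=\bar p/s'$. By AM–GM and the definition of $\mathcal W$,

$$
\sum_iw_i^\gamma(w_i')^{\bar\gamma}\ge e^{-\ell}\qquad\text{for all }\gamma\in[0,1]. \tag{7}
$$

*Case I.* Put $z_i=(1+y_i/s)_+$ and $z_i'=(1-y_i/s')_+$. Then $pz_i+\bar pz_i'\ge1$. By (7), Cauchy–Schwarz and (6),

$$
e^{-\ell}\le\sum_i\sqrt{w_iw_i'}\,(pz_i+\bar pz_i')\le p\Big(\sum_iw_iz_i^2\Big)^{1/2}+\bar p\Big(\sum_iw_i'z_i'^2\Big)^{1/2}<\sqrt{1-\tau}=e^{-\ell}.
$$

This is a contradiction. (The computation is related to Nishiyama's Hellinger bound for given means and variances [13].)

*Case II.* Apply Lemma 6 to $(w_i,w_i')$ to get $v_i$. Use $g=v_i/w_i$ and $g=v_i/w_i'$ in the definition of $\Phi$. The terms linear in $y_i$ cancel, and (5) gives

$$
pw_i\Phi(y_i/s)+\bar pw_i'\Phi(-y_i/s')\ge2w_i^\gamma(w_i')^{\bar\gamma}-\bar\gamma w_i-\gamma w_i'.
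$$

Sum over $i$ and use (6) and (7). This gives $1-2\ell>2e^{-\ell}-1$, which is false.

*Case III.* Clip each $y_i$ to $[-s,s']$. Neither sum in (6) increases, because $\Phi$ is nondecreasing and vanishes on $(-\infty,-1]$. Now append two coordinates:

* $y_{N+1}=-s$, with $w_{N+1}=1-\sum_{i\le N}w_i$ and $w'_{N+1}=0$;
* $y_{N+2}=s'$, with $w_{N+2}=0$ and $w'_{N+2}=1-\sum_{i\le N}w_i'$.

The inequalities (6) still hold, and $w,w'$ are now probability vectors. For $u=(1/N,\dots,1/N,0,0)$ we have $D(u\|w),D(u\|w')\le\ell$. The explicit formula for $\Phi$, (6) and Young's inequality give

$$
\sum_iw_iy_i<-\frac{s\tau}q-\frac{\|y\|_w^m}{ms^{m-1}}\le-\tau^{1/q}\|y\|_w.
$$

Likewise $\sum_iw_i'y_i>\tau^{1/q}\|y\|_{w'}$. Since $\tau^{1/q}=\beta_m\ell^{1/q}$, this contradicts (3). ∎

## 5. The probabilistic step

The next inequality was conjectured by Wang and Zhao and by Gaffke. It was proved by Ming, Ramdas, Shen, Wang and Waudby-Smith [14]. For completeness we include a proof along their lines.

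**Lemma 8 ([14]).** If $Z_1,\dots,Z_n$ are independent and nonnegative with mean $1$, then for $x>1$,

$$
\mathbb P\Big(\max_{0\le\lambda\le1}\prod_i(1-\lambda+\lambda Z_i)\ge x\Big)\le\frac1x.
$$

*Proof.* Let $S_j$ be the average of $\prod_{i\in I}Z_i$ over all $j$-element sets $I$, with $S_0=1$. The product in the statement equals $\sum_j\binom nj\lambda^j(1-\lambda)^{n-j}S_j$, so it is at most $\max_jS_j$.

Let $S_j^{(i)}$ be the same average with $Z_i$ omitted. For $j<n$,

$$
S_{j+1}-S_j=\frac1n\sum_i(Z_i-1)S_j^{(i)}.
$$

Let $T$ be the first $j$ with $S_j\ge x$, or $n$ if there is none. The indicator $\mathbf 1\{T>j\}$ is nonincreasing in each $Z_i$. Conditionally on the other variables, its covariance with $Z_i$ is therefore nonpositive. Hence $\mathbb E[(S_{j+1}-S_j)\mathbf 1\{T>j\}]\le0$. Summing over $j$ gives $\mathbb ES_T\le1$, and Markov's inequality finishes the proof. ∎

Represent $X=Q(U)$, where $Q$ is the quantile function of $X$ and $U$ is uniform on $(0,1)$. Write $\mathbb E_a$ for expectation conditional on $U>a$. For $f:\mathbb R\to[0,\infty)$ let

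$$
\mathcal L(f)=\inf_{w\in\mathcal W}\sum_iw_if(Y_i).
$$

**Lemma 9.** Let $f\ge0$ be a fixed nondecreasing function with $\mathbb Ef(X)<\infty$. With probability at least $1-\delta/2$, we have $\mathcal L(f)\le\mathbb E_af(X)$.

*Proof.* Put $H(t)=\prod_i(t+f(Y_i))^{1/N}$ and $\psi(t)=e^{-\ell}H(t)-t$.

*Step 1: $\mathcal L(f)\le\sup_{t>0}\psi(t)$.* This is the usual empirical-likelihood duality. Fix $\epsilon>0$. Since $\psi(t)\to-\infty$ as $t\to\infty$, there is a maximizer $t$ of $\psi$ on $[\epsilon,\infty)$. Set

$$
w_i=\frac{e^{-\ell}H(t)}{N(t+f(Y_i))}.
$$

Then $\prod_i(Nw_i)=\delta/2$. Also $\sum_iw_i=1+\psi'(t)\le1$, with equality unless $t=\epsilon$. So $w\in\mathcal W$, and

$$
\sum_iw_if(Y_i)=\psi(t)+t\Big(1-\sum_iw_i\Big)\le\psi(t)+\epsilon.
$$

Let $\epsilon\downarrow0$.

*Step 2: $\mathcal L(f)\le\mathbb Ef(X)/(1-a)$ with probability at least $1-\delta/2$.* At most $k$ values were changed, so $Y_i\le X_{(i+2k)}$, where $X_{(j)}$ are the order statistics of the clean sample. This settles the case $\mathbb Ef(X)=0$. Otherwise rescale so that $\mathbb Ef(X)=1$.

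Apply Lemma 8 with $\lambda=1/(1+t)$. With probability at least $1-\delta/2$, for all $t>0$,

$$
t^{2k}H(t)^N\le\prod_{j=1}^n(t+f(X_j))\le(1+t)^ne^{N\ell}.
$$

With $\nu=n/N$, this says $e^{-\ell}H(t)\le B(t):=t(1+1/t)^\nu$. If $k=0$, then $\psi\le1$ and $a=0$, as required.

Let $k>0$, and fix $t_0>0$. The function $B(t)-t$ is nonincreasing, by convexity of $x\mapsto(1+x)^\nu$. So $\psi(t)\le B(t_0)-t_0$ for $t\ge t_0$. By AM–GM, $H'\ge1$. So for $t\le t_0$,

$$
\psi(t)\le e^{-\ell}(H(t)-t)\le e^{-\ell}(H(t_0)-t_0)\le B(t_0)-e^{-\ell}t_0.
$$

Writing $1/t_0=e^y-1$, we conclude that for every $y>0$,

$$
\sup_{t>0}\psi(t)\le\frac{e^{\nu y}-e^{-\ell}}{e^y-1}. \tag{8}
$$

Let $J(y)=e^{\nu y}-\nu e^{(\nu-1)y}(e^y-1)$. Then $J(0)=1$ and

$$
J'(y)=-\nu(\nu-1)e^{(\nu-1)y}(e^y-1)\le-\nu(\nu-1)y.
$$

For $y=\sqrt{2\ell/(\nu(\nu-1))}$ we get $J(y)\le1-\ell\le e^{-\ell}$. The right side of (8) is then at most

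$$
\nu e^{(\nu-1)y}=\frac{e^{2\sqrt{\eta\ell}}}{1-2\eta}=\frac1{1-a}.
$$

*Step 3.* If $a=0$, Step 2 is the claim. Otherwise apply Step 2 to $(f-c)_+$ with $c=f(Q(a))\ge0$. Since $\sum_iw_i\le1$ on $\mathcal W$,

$$
\mathcal L(f)\le c+\mathcal L((f-c)_+)\le c+\frac{\mathbb E(f(X)-c)_+}{1-a}=\mathbb E_af(X).\qquad∎
$$

Let $\mathcal G_z$ be the set of bounded measurable functions $g=g(U)$ with $0\le g\le G$ and $\mathbb E_a|g-1|^d\le z$. For $g\in\mathcal G_\tau$ we have $\mathbb E_ag\ge1-\tau^{1/d}>0$. Define the nonrandom quantity

$$
\rho=\sup_{g\in\mathcal G_\tau}\frac{\mathbb E_a[gX]}{\mathbb E_ag}.
$$

**Proposition 10.** In each of the cases I, II and III, $\mathbb P(\hat\mu\le\rho)\ge1-\delta/2$.

*Proof.* Assume $\rho<\infty$ and fix $\theta>\rho$. The function

$$
V(z)=\sup_{g\in\mathcal G_z}\mathbb E_a[g(X-\theta)]
$$

is concave and nondecreasing on $[0,\infty)$. The value $V(0)$ is finite, and $V(\tau)\le(\rho-\theta)(1-\tau^{1/d})<0$. Hence $V$ is finite everywhere and has a supergradient $c$ at $\tau$. The choice $g=0$ shows that $V(1)\ge0$, so $c>0$.

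For every bounded $g$ with $0\le g\le G$, the supergradient inequality gives

$$
\mathbb E_a\Big[1+\frac{g(X-\theta)}c-|g-1|^d\Big]\le1-\tau+\frac{V(\tau)}c.
$$

Put $s=dc$. Choose $g$ to maximize the integrand pointwise over $[0,\min(G,j)]$, and let $j\to\infty$. Monotone convergence yields

$$
\mathbb E_a\Phi\big((X-\theta)/s\big)\le1-\tau+V(\tau)/c<1-\tau.
$$

The function $f(x)=\Phi((x-\theta)/s)$ is nondecreasing, so $\mathbb Ef(X)\le\mathbb E_af(X)<\infty$. By Lemma 9, $\theta\in\Theta_+$ with probability at least $1-\delta/2$. On that event $\hat\mu\le\theta$, by (4). Now let $\theta\downarrow\rho$. ∎

## 6. Proofs of Theorems 1–3

By Proposition 10, it remains to bound $\rho-\mu$. For $g\in\mathcal G_\tau$ let $h=g\mathbf 1\{U>a\}$. For every constant $c$,

$$
\frac{\mathbb E_a[gX]}{\mathbb E_ag}-\mu=\frac{\mathbb E[(h-c)(X-\mu)]}{\mathbb Eh}. \tag{9}
$$

Suppose $\mathbb E_a|g-1|^q\le t^q$ for all $g\in\mathcal G_\tau$. Then (9) with $c=1$ and Hölder's inequality give

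$$
\rho-\mu\le\sigma_m\frac{(a+t^q)^{1/q}}{(1-a)(1-\tau^{1/d})}. \tag{10}
$$

If $t^q\ge\ell$, then $a+t^q\le(\sqrt{2\eta}+t^{q/2})^2$. By subadditivity of $x\mapsto x^{2/q}$,

$$
(a+t^q)^{1/q}\le(2\eta)^{1/q}+t\qquad\text{if }q\ge2\text{ and }t^q\ge\ell. \tag{11}
$$

**Proof of Theorem 1.** We have

$$
\frac{(\mathbb Eh)^2}{\mathbb Eh^2}\ge2\mathbb Eh-\mathbb Eh^2=(1-a)\big(1-\mathbb E_a(g-1)^2\big)\ge(1-a)e^{-2\ell}.
$$

Use (9) with $c=\mathbb Eh$ and Cauchy–Schwarz. This gives $\rho-\mu\le\sigma_2\big(e^{2\ell}/(1-a)-1\big)^{1/2}$, which is the claim. ∎

**Proof of Theorem 2.** The hypothesis says that $\tau=2\ell<1$. Let $g\in\mathcal G_\tau$.

* If $m\ge2$, Jensen's inequality gives $\mathbb E_a|g-1|^q\le\tau^{q/2}=t_m^q$.
* If $1<m<2$, the bound $|g-1|\le5$ gives $\mathbb E_a|g-1|^q\le5^{q-2}\tau=t_m^q$.
* If $m=1$, use $|h-1|\le5$ directly in (9).

With (10), this proves the first bound. It holds for all $m$ simultaneously because $\rho$ does not depend on $m$.

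The second bound is immediate for $m=1$ and follows from (11) for $1<m\le2$. Let $m>2$, so that $1<q<2$. Put $x=(2\eta)^{1/q}$, $t=\sqrt{2\ell}$ and $u=x/(x+t)$. Since $a\le x^q+x^{q/2}t$,

$$
\frac{a+t^q}{(x+t)^q}\le u^q+(1-u)^q+(1-u)\,u^{q-1}(\sqrt x)^{2-q}.
$$

Weighted AM–GM gives $u^{q-1}(\sqrt x)^{2-q}\le(q-1)u+\sqrt x$ and $u^q\le u-(q-1)u(1-u)$. Also $(1-u)^q\le1-u$. So the right side is at most

$$
1+\frac{t\sqrt x}{x+t}\le1+\frac{\sqrt t}2\le1+\ell^{1/4}.
$$

Taking $q$-th roots completes the proof. ∎

**Proof of Theorem 3.** *Upper bound on $\beta_m$.* Under the hypothesis of (3),

$$
2\Delta\ge D(u\|w)+D(u\|w')=2D\big(u\|\sqrt{ww'}\big)+\sum_i\big(\sqrt{w_i}-\sqrt{w_i'}\big)^2\ge\sum_i\big(\sqrt{w_i}-\sqrt{w_i'}\big)^2.
$$

Let $\zeta=2/m-1\in(0,1)$. By homogeneity,

$$
|w_i'-w_i|\le c\,\big(w_i^{1/m}+w_i'^{\,1/m}\big)\big|\sqrt{w_i}-\sqrt{w_i'}\big|^{2/q},\qquad c=\max_{0\le r\le1}\frac{(1+r)(1-r)^\zeta}{1+r^{1+\zeta}}.
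$$

Hölder's inequality now gives $\beta_m\le c\,2^{1/q}$.

Since $(1+r)(1-r)^\zeta\le1+(1-\zeta)r$, we have $c-1\le\max_r\{(1-\zeta)r-r^{1+\zeta}\}$. This maximum is attained at $r_0=\big(\frac{1-\zeta}{1+\zeta}\big)^{1/\zeta}\le e^{-2}$. Its value is

$$
r_0\frac{\zeta(1-\zeta)}{1+\zeta}\le e^{-2}(3-2\sqrt2)<0.024.
$$

*Lower bounds on $\beta_m$.* The one-coordinate choice $u=w=0$, $w'=x=\Delta=1$ shows that $\beta_m\ge1$. Next take

$$
u=\tfrac14,\qquad w=0.02,\qquad w'=x=1,\qquad\Delta=0.404. \tag{12}
$$

This is allowed because $D(u\|w)=0.4014\ldots$ and $D(u\|w')=0.4034\ldots$. It gives

$$
\frac{\beta_m}{2^{1/q}}\ge\frac{0.98}{(1+0.02^{1/m})\,0.808^{1-1/m}}.
$$

The denominator is convex in $1/m\in[1/2,1]$ and is at most $1.0261$ at both endpoints. So the ratio is at least $0.955$.

*The error bound.* Here $d=q$ and $\tau=t^q\ge\ell$. Apply (10) and (11). ∎

## 7. Proof of Theorem 4

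We use Le Cam's two-point method with a standard change of measure. Let $R,P,P'$ be laws on a finite set. Suppose that, under $R$, both $\log(R/P)$ and $\log(R/P')$ have mean at most $\kappa$ and variance at most $v$.

By Chebyshev's inequality, both $n$-sample log-likelihood ratios are at most $n\kappa+2\sqrt{nv}$ on a set of $R^n$-probability at least $1/2$. So the two error probabilities of any test of $P^n$ against $P'^n$, randomized or not, sum to at least

$$
\sum\min(P^n,P'^n)\ge\tfrac12\exp\big(-n\kappa-2\sqrt{nv}\big). \tag{13}
$$

Recall that $nL=\log(2/\delta)\to\infty$. If $\limsup\kappa/L<1$ and $v=O(L)$, then the right side of (13) divided by $\delta$ tends to infinity.

Suppose an estimator has error at most $r$ under one hypothesis and at most $r'$ under another, each with probability at least $1-\delta$. If the two means differ by more than $r+r'$, the estimator yields a test whose errors sum to at most $2\delta$. So whenever no such test exists, the means differ by at most $r+r'$.

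Fix $\epsilon\in(0,1)$. In each part we let $\epsilon\downarrow0$ at the end.

**Part 1.** Put $b=(1-\epsilon)\sqrt{2L}$, $z=(1-2\eta)b$ and $T=z^{1-q}$. Eventually $b<1<T$. Under $P_\pm$, an observation is *marked* with probability $2\eta$, and then equals $\pm T$. Otherwise it is a random sign with mean $\pm b$.

The number $M$ of marked observations is binomial with integer mean $2k$, which is therefore a median. So $\mathbb P(M\le2k)\ge1/2$. When $M\le2k$, the adversary gives the marked observations a uniformly random sign pattern, among those in which the numbers of pluses and minuses differ by at most one. This changes at most $\lceil M/2\rceil\le k$ values. When $M>2k$, the adversary does nothing.

The set of marked positions has the same law under both hypotheses. Given such a set with $M\le2k$, only the unmarked signs carry information, and there are at most $n$ of them. Apply (13) with $R$ uniform on $\{-1,1\}$. Then $\kappa=-\frac12\log(1-b^2)\sim(1-\epsilon)^2L$ and $v=O(L)$. Every test thus has error sum at least half the right side of (13), which eventually exceeds $2\delta$.

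The two laws have the same $\sigma_m$ and have means $\pm\mu_+$, where $\mu_+=z+2\eta T$. Hence $C_m^*\ge\mu_+/\sigma_m$. Since $T^m=z^{-q}$,

$$
r:=\frac{\mu_+}{(1+2\eta T^m)^{1/m}}=(z^q+2\eta)^{1/q}.
$$

By Minkowski's inequality, $\sigma_m\le\mu_+/r+\mu_+$. So $C_m^*\ge r/(1+r)$. As $r\to0$, this proves Part 1.

The same construction proves the optimality claim made after Theorem 1. Replace the unmarked signs by $0$. The hypotheses are then indistinguishable when $M\le2k$, so every test has error sum at least $1/2$. Thus $C_2^*\ge\sqrt{2\eta/(1-2\eta)}$ for all $n$, all $\eta<1/2$ and all $\delta<1/4$.

**Part 2.** Here the adversary does nothing. Fix $u,w,w',x,\Delta$ satisfying the hypothesis of (3), and put $z=(1-\epsilon)L/\Delta$. Let $R,P,P'$ give index $i\ge1$ the probabilities $zu_i$, $zw_i$, $zw_i'$, respectively. Put the remaining mass on a new index $0$.

Under $R$, the two log-likelihood ratios have means $zD(u\|w)+O(z^2)$ and $zD(u\|w')+O(z^2)$. Their variances are $O(z)$. By (13), eventually no test has error sum at most $2\delta$.

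Let the observation at index $i$ be $x_i$, with $x_0=0$. The two means differ by $z\sum_i(w_i'-w_i)x_i$. The two values of $\sigma_m$ are at most $z^{1/m}\|x\|_w+O(z)$ and $z^{1/m}\|x\|_{w'}+O(z)$. Therefore

$$
z^{1/q}\sum_i(w_i'-w_i)x_i\le C_m^*\big(\|x\|_w+\|x\|_{w'}+o(1)\big).
$$

So (3) holds with $\liminf C_m^*/L^{1/q}$ in place of $\beta_m$. The minimality of $\beta_m$ proves Part 2.

**Part 3.** Use the construction of Part 2 with the values (12). Apply the variance guarantee to $P'$ and the $m$-th moment guarantee to $P$. Dividing by $z$ and passing to the limit gives

$$
0.98\le\sqrt{0.808}+\mathfrak B\cdot0.404^{1/q}\,0.02^{1/m}.
$$

Since $\sqrt{0.808}<0.899$ and $q>2$,

$$
\frac{\mathfrak B}{5^{2/m-1}2^{1/q}}\ge0.81\cdot1.616^{-1/q}>0.63.\qquad∎
$$

## References

1. A. B. Kock and D. Preinerstorfer. Winsorized mean estimation with heavy tails and adversarial contamination. arXiv:2504.08482.
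2. G. Lugosi and S. Mendelson. Robust multivariate mean estimation: the optimality of trimmed mean. *Ann. Statist.* 49, 2021.
3. R. I. Oliveira, P. Orenstein and Z. F. Rico. Finite-sample properties of the trimmed mean. arXiv:2501.03694.
4. S. Bhatt, G. Fang, P. Li and G. Samorodnitsky. Minimax M-estimation under adversarial contamination. ICML 2022.
5. S. Gupta, S. B. Hopkins and E. Price. Beyond Catoni: sharper rates for heavy-tailed and robust mean estimation. COLT 2024.
6. O. Catoni. Challenging the empirical mean and empirical variance: a deviation study. *Ann. Inst. H. Poincaré Probab. Statist.* 48, 2012.
7. B. P. G. van Parys and B. Zwart. Optimal estimators for heavy-tailed mean estimation via convex analysis. arXiv:2606.27899.
8. J. C. H. Lee and P. Valiant. Optimal sub-Gaussian mean estimation in $\mathbb R$. FOCS 2021.
9. J. C. H. Lee, W. McKelvie, M. Song and P. Valiant. All-purpose mean estimation over $\mathbb R$: optimal sub-Gaussianity with outlier robustness and low moments performance. ICML 2025.
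10. *Unknown-scale sharp mean estimation under finite covariance.* arXiv:2612.09049.
11. A. B. Owen. *Empirical Likelihood.* Chapman & Hall/CRC, 2001.
12. L. Devroye, M. Lerasle, G. Lugosi and R. I. Oliveira. Sub-Gaussian mean estimators. *Ann. Statist.* 44, 2016.
13. T. Nishiyama. A tight lower bound for the Hellinger distance with given means and variances. Preprint, 2020.
14. J. Ming, A. Ramdas, Y. Shen, R. Wang and I. Waudby-Smith. Combining e-values using demi-supermartingales. arXiv:2603.10329.
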